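\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\G}{\mathsf G}
\newcommand{\bd}{\partial\Gamma}
\newcommand{\Pre}{\operatorname{Pr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}

\title[Pressure metrics for relatively Anosov groups]{Pressure metrics for deformation spaces of geometrically finite and relatively Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We obtain an analytic pressure form on families of relatively Anosov representations of any relatively hyperbolic group, assuming only that the peripheral subgroups keep their eigenvalues and their growth. The entropy and the Manhattan hypersurfaces are analytic, and we determine the degenerate vectors. This gives a pressure metric on the quasiconformal deformation space of every geometrically finite Kleinian group with cusps. Examples in $\mathbb H^4$ and $\mathbb H^2_{\mathbb C}$ show that if either assumption on the peripheral subgroups is dropped, the entropy need not be differentiable.
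\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the pressure metric for discrete groups with parabolic elements. Bray, Canary and Kao \cite{BCK} built such a metric on the quasifuchsian space of a punctured surface, and showed that the underlying form vanishes exactly on the pure bending vectors along the Fuchsian locus. We extend their theorem to all geometrically finite Kleinian groups with cusps, to quasiconformal deformations in every dimension, and to relatively Anosov representations of arbitrary relatively hyperbolic groups.

Pressure metrics go back to McMullen \cite{McM}, for Teichm\"uller space, and Bridgeman \cite{Br}, for quasifuchsian space. Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} treated Anosov representations. Cusps were allowed by Kao \cite{Kao}, in \cite{BCK}, and by Bray, Canary, Kao and Martone \cite{BCKM} for Hitchin representations. These three papers concern representations of Fuchsian groups, because they depend on countable Markov codings built for surfaces. No comparable coding has been available for a general relatively hyperbolic group. Our construction does not use one.

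We begin with the case closest to \cite{BCK}.

\begin{thm*}[Corollary \ref{kleinian}]
Let $\Gamma\subset\mathsf{PSL}(2,\mathbb C)$ be non-elementary, torsion-free and geometrically finite, with at least one cusp. The pressure form $\mathbb P$ on its quasiconformal deformation space is analytic, and defines a path metric which induces the usual topology and is invariant under the modular group. A non-zero vector $v$ at $\rho$ satisfies $\mathbb P(v,v)=0$ if and only if $\rho(\Gamma)$ preserves a plane and $v$ is a pure bending vector.
\end{thm*}

Now let $\Gamma$ be hyperbolic relative to a non-empty collection $\mathcal P$, and let $\{\rho_u\}_{u\in M}$ be an analytic family of relatively $\mathsf P_\theta$-Anosov representations of $\Gamma$ into a semisimple group $\G$ with Cartan projection $\kappa$. We call the family \emph{tame} if, for every $P\in\mathcal P$,
\begin{itemize}
\item[(T1)] the eigenvalues of $\Ad\rho_u(q)$ do not depend on $u$, for each $q\in P$;
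\item[(T2)] $\omega_\alpha(\kappa(\rho_u(q)))-\omega_\alpha(\kappa(\rho_{u'}(q)))$ is a bounded function of $q\in P$, for each $u,u'\in M$ and each fundamental weight $\omega_\alpha$ with $\alpha\in\theta$.
\end{itemize}
A family is tame if the conjugacy class of each $\rho_u|_P$ is constant; these are the type-preserving families of Zhu and Zimmer \cite{ZZ}. Tameness also allows the shapes of the cusps to change. It holds for every family in $\mathsf{PSL}(2,\mathbb C)$ and for every family of quasiconformal deformations in $\mathbb H^n$ (Lemma \ref{qc tame}).

Each $\phi\in\mathfrak a_\theta^*$ determines a length function $\ell^\phi$ and a critical exponent, or entropy, $\delta^\phi$. A tangent vector $v\in T_uM$ determines a cocycle $c_v:\Gamma\to\mathfrak g$.

\begin{thm*}[Theorem \ref{main}]
On a tame family with finite $\phi$-entropy, the pressure form is analytic and non-negative, and $\mathbb P(v,v)=0$ if and only if $D_v\ell^\phi(\gamma)=0$ for all loxodromic $\gamma$. If $\G$ is simple and $\rho_u$ is Zariski dense, this happens only when $c_v$ is a coboundary. The form defines a path metric whenever the marked length spectrum has discrete fibers on $M$.
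\end{thm*}

Theorem \ref{main} in fact computes the kernel at every representation with reductive Zariski closure. It rests on the following regularity statement.

\begin{thm*}[Theorem \ref{entropy} and Corollary \ref{manhattan}]
For a tame family, $\delta^\phi(\rho_u)$ is jointly analytic in $(u,\phi)$ wherever it is finite. In particular, the Manhattan hypersurface $\{\phi:\delta^\phi(\rho)=1\}$ of every relatively Anosov representation is analytic.
\end{thm*}

Reyes and Wang \cite{RW}, and independently Kim, Oh and Zimmer \cite{KOZ}, recently proved that these hypersurfaces are $C^1$. In real hyperbolic space the entropy is the Hausdorff dimension of the limit set \cite{Su1}, so this dimension is analytic under quasiconformal deformation of any geometrically finite group. Huo and Shao \cite{HS} give this statement for groups in $\mathbb H^3$ which have an even-cornered fundamental polyhedron. Schapira and Tapie \cite{ST} proved $C^1$ regularity of entropy for a large class of perturbations of negatively curved metrics.

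One would like to have analyticity for all families of relatively Anosov representations of $(\Gamma,\mathcal P)$. That is false, already in rank one, and neither half of tameness can be omitted.

\begin{thm*}[Theorem \ref{examples}]
For every $\nu>0$ there is an analytic family of geometrically finite representations into $\mathsf{SO}_0(4,1)$ satisfying {\rm(T2)}, and one into $\mathsf{PU}(2,1)$ satisfying {\rm(T1)}, whose entropy is not $\nu$-H\"older continuous.
\end{thm*}

Our method is as follows. We cover the Bowditch boundary by open sets on which suitable group elements expand, and glue the inverse branches into a transfer operator with a partition of unity. Since the weights vanish at the edges of their domains, no Markov property is needed. Since they sum to one, every Patterson--Sullivan measure is fixed by the dual operator, and this ties the leading eigenvalue to the entropy.

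\medskip\noindent
{\bf Other viewpoints:} Describing limit points by an expanding cover is an idea of Sullivan \cite{Su2}, adapted to relatively hyperbolic groups by Weisman \cite{We}. Transfer operators made of weighted local contractions were studied by Ruelle \cite{Ru}. Li and Pan \cite{LP} built a countable coding for a single geometrically finite group in $\mathbb H^n$. For type-preserving families, pointwise analyticity of the limit maps is in \cite{ZZ}. Our study of degenerate vectors uses the passage from lengths to cross ratios, as in \cite{BCLS}, and the action of $\Gamma$ through $\mathfrak g\rtimes\G$, which Sambarino \cite{Sam} used to prove non-degeneracy results for Anosov representations.

\section{Background}

\subsection{Relatively hyperbolic groups}
Throughout, $\Gamma$ is finitely generated, torsion-free, non-elementary, and hyperbolic relative to a non-empty finite collection $\mathcal P$ of finitely generated infinite subgroups. It acts minimally, as a convergence group, on its Bowditch boundary $\bd$, which is compact, metrizable and perfect \cite{Bow,Tu}.

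Write $\gamma_n\to(x,y)$ if $\gamma_n$ converges to $x$ locally uniformly on $\bd-\{y\}$. Every sequence of distinct elements has such a subsequence. Each $x\in\bd$ is of exactly one of two kinds.
\begin{itemize}
\item It is \emph{conical}: there is a sequence $\gamma_n\to(x,y)$ such that $\gamma_n^{-1}x$ converges to a point other than $y$.
\item It is \emph{parabolic}: its stabilizer $P$ is conjugate to a member of $\mathcal P$, and acts properly and cocompactly on $\bd-\{x\}$. In this case $q_n\to(x,x)$ for all sequences of distinct $q_n\in P$.
\end{itemize}
The loxodromic elements generate $\Gamma$, and their pairs of fixed points $(\gamma^+,\gamma^-)$ are dense in $\bd\times\bd$.

Let $|\gamma|$ be the distance from $1$ to $\gamma$ in a fixed Groves--Manning cusp space \cite{GM}. Cutting a geodesic at its vertices in $\Gamma$ gives
\begin{equation}\label{decomp}
\gamma=\gamma_1\cdots\gamma_k,\qquad |\gamma|=|\gamma_1|+\dots+|\gamma_k|,
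\end{equation}
where each $\gamma_i\ne1$ is one of finitely many generators or lies in a member of $\mathcal P$.

\subsection{Relatively Anosov representations}
Let $\G$ be a connected semisimple Lie group with trivial center and no compact factors. Let $\theta$ be a symmetric set of simple restricted roots which meets every simple factor, and let $\mathfrak a_\theta^*$ be the span of the $\omega_\alpha$, $\alpha\in\theta$.

For $\alpha\in\theta$ there is an irreducible proximal representation $\Phi_\alpha$ of $\G$ on a Euclidean space $V_\alpha$, whose highest restricted weight $\chi_\alpha$ is a positive multiple of $\omega_\alpha$, such that $\log\|\Phi_\alpha(g)\|=\chi_\alpha(\kappa(g))$; see \cite{GGKW}. We regard $\G$ as a linear group acting on $V=\bigoplus V_\alpha$. We write $\phi=\sum\phi_\alpha\chi_\alpha$ for $\phi\in\mathfrak a_\theta^*$, and $\rho^\alpha=\Phi_\alpha\circ\rho$.

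We call $\rho:\Gamma\to\G$ \emph{relatively Anosov} if it is discrete and faithful and its image is $\mathsf P_\theta$-Anosov relative to $\rho(\mathcal P)$ in the sense of \cite{CZZ}. There are then continuous equivariant maps $\xi^\alpha:\bd\to\mathbf P(V_\alpha)$ and $\eta^\alpha:\bd\to\mathbf P(V_\alpha^*)$. The line of functionals $\eta^\alpha(y)$ vanishes on $\xi^\alpha(x)$ exactly when $x=y$, and
\begin{itemize}
\item[(D)] if $\gamma_n\to(x,y)$, every limit of $\rho^\alpha(\gamma_n)/\|\rho^\alpha(\gamma_n)\|$ has image $\xi^\alpha(x)$ and kernel $\ker\eta^\alpha(y)$.
\end{itemize}
If $\rho$ and $\rho'$ are relatively Anosov, so is $(\rho,\rho'):\Gamma\to\G\times\G$.

A \emph{cocycle} is a function $\tau$ on $\Gamma\times\bd$, continuous in the second variable, with $\tau(\gamma\gamma',x)=\tau(\gamma,\gamma'x)+\tau(\gamma',x)$. It is a \emph{coboundary} if it equals $b(\gamma x)-b(x)$ for a continuous function $b$. A representation gives the cocycles
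$$\sigma^\alpha(\gamma,x)=\log\frac{\|\rho^\alpha(\gamma)v\|}{\|v\|}\quad(v\in\xi^\alpha(x)),\qquad\sigma^\phi=\sum\phi_\alpha\sigma^\alpha.$$
For loxodromic $\gamma$, the matrix $\rho^\alpha(\gamma)$ is proximal, with attracting line $\xi^\alpha(\gamma^+)$ and repelling hyperplane $\ker\eta^\alpha(\gamma^-)$. Its length is $\ell^\phi(\gamma)=\sigma^\phi(\gamma,\gamma^+)$. The entropy $\delta^\phi(\rho)$ is the critical exponent of $\sum_\gamma e^{-s\phi(\kappa(\rho(\gamma)))}$.

For a real cocycle $\tau$, a probability measure $\mu$ on $\bd$ is \emph{$\tau$-conformal} if it gives full mass to the conical points and
\begin{equation}\label{conformal}
\int f(\gamma x)e^{-\tau(\gamma,x)}\,d\mu(x)=\int f\,d\mu
\end{equation}
for all $\gamma$ and all continuous $f$. By minimality, $\mu$ has full support.

\begin{theorem}[\cite{ZZ,CZZ,BCZZ}]\label{known}
Let $\rho$ be relatively Anosov and $\phi\in\mathfrak a_\theta^*$.
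\begin{enumerate}
\item Each $P\in\mathcal P$ is virtually nilpotent, and $\|\kappa(\rho(\gamma))\|\le C|\gamma|$ for some $C$.
\item $\delta^\phi(\rho)<\infty$ if and only if $\phi(\kappa(\rho(\gamma)))\ge c|\gamma|-C$ for some $c,C>0$ and all $\gamma$.
\end{enumerate}
Suppose that $\delta=\delta^\phi(\rho)$ is finite. Then $\delta>0$, and:
\begin{enumerate}
\setcounter{enumi}{2}
\item For each $P\in\mathcal P$, the series $\sum_{q\in P}e^{-s\phi(\kappa(\rho(q)))}$ converges for some $s<\delta$.
\item There is a $\delta\sigma^\phi$-conformal measure.
\item The set $R_T(\rho)$ of loxodromic conjugacy classes with $\ell^\phi\le T$ satisfies $\frac1T\log\#R_T(\rho)\to\delta$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) combine the structure theory and the quasi-isometry theorem of \cite{ZZ} with \cite[Thm.~1.3]{CZZ}. Parts (3) and (4) follow from \cite[Thms.~1.1, 1.4, 1.6 and 1.11]{CZZ}. Part (5) is a weak form of the counting theorem of \cite{BCZZ}.

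\subsection{Tame families}
An \emph{analytic family} consists of relatively Anosov representations $\rho_u$, parameterized by a connected real analytic manifold $M$, such that each $u\mapsto\rho_u(\gamma)$ is analytic. Choose analytic coordinates centered at a point of $M$, which we call $0$. As $\Gamma$ is finitely generated, the $\rho_u^\alpha$ extend to representations $\rho_z^\alpha$ which are holomorphic in $z$ on a neighborhood of the closure of a complex ball $\Omega$ about $0$. We will shrink $\Omega$ finitely many times.

\begin{lemma}\label{tame bound}
If the family is tame and $P$ is the stabilizer of a parabolic point, there is $C$ such that $\|\rho_z^\alpha(q)\|\le C\|\rho_0^\alpha(q)\|$ for all $z\in\Omega$, $q\in P$ and $\alpha\in\theta$.
\end{lemma}

\begin{proof}
Conditions (T1) and (T2) pass to conjugates of members of $\mathcal P$. A fixed power of each eigenvalue of $\Phi_\alpha(g)$ is a product of eigenvalues of $\Ad g$. So by (T1) the characteristic polynomial of $\rho_u^\alpha(q)$ takes countably many values, and is therefore constant.

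Since $P$ is finitely generated and virtually nilpotent, there are $q_1,\dots,q_k\in P$ such that every element of $P$ has the form $q_1^{n_1}\cdots q_k^{n_k}$. By the Cayley--Hamilton theorem, $\rho_z^\alpha(q_i^n)$ is a linear combination of the $\rho_z^\alpha(q_i^j)$, $0\le j<\dim V_\alpha$, with coefficients independent of $z$. Hence the functions $z\mapsto\rho_z^\alpha(q)$, $q\in P$, span a finite-dimensional space.

No non-zero member $F$ of this space vanishes at all real points. So $\max_i\|F(u_i)\|$ is a norm on it for some real $u_1,\dots,u_N$. This norm is equivalent to $\sup_\Omega\|F\|$, and (T2) finishes the proof.
\end{proof}

\section{Limit maps and cocycles}\label{sec limit}

In this section and the next we fix a tame family, a point $0\in M$, and $\phi_0$ with $\delta_0=\delta^{\phi_0}(\rho_0)<\infty$.

Give $\mathbf P(V_\alpha\otimes\mathbb C)$ the metric $d([v],[w])=\|v\wedge w\|/\|v\|\|w\|$. If $Av\ne0$, put $k(A,[v])=\|\wedge^2A\|\,\|v\|^2/\|Av\|^2$. Then
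\begin{equation}\label{contract}
d(AL,AL')\le\sqrt{k(A,L)\,k(A,L')}\;d(L,L').
\end{equation}
We normalize matrices by setting $A_z^\alpha(g)=\rho_z^\alpha(g)/\|\rho_0^\alpha(g)\|$.

A \emph{branch} is a pair $(g,K)$ with $g\in\Gamma$ and $K\subset\bd$ compact. We use two kinds of \emph{blocks} of branches, each with an associated open set $U$.
\begin{itemize}
\item A \emph{conical block} is a single branch $(g,K)$, with $U=\operatorname{int}(gK)$.
\item A \emph{parabolic block} is a set $\{(q,K):q\in P-F\}$, with $U=\bd-FK$. Here $P$ is the stabilizer of a parabolic point $p$, the set $F\subset P$ is finite, and $P\cdot\operatorname{int}K=\bd-\{p\}$, with $p\notin K$.
\end{itemize}

\begin{lemma}\label{branches}
There are finitely many blocks, at least one of them parabolic, whose open sets cover $\bd$, and whose branches $\{(g_a,K_a)\}_{a\in\mathcal A}$ satisfy, for some $c>0$,
$$\|A_0^\alpha(g_a)v\|\ge c\|v\|,\qquad k(A_0^\alpha(g_a),[v])\le\tfrac14,\qquad\sigma_0^{\phi_0}(g_a,x)\ge1$$
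for all $x\in K_a$, $\alpha\in\theta$ and non-zero $v\in\xi_0^\alpha(x)$.
\end{lemma}

\begin{proof}
Suppose $\gamma_n\to(x,y)$ and $K$ is a compact set not containing $y$. By (D), the first inequality holds for $(\gamma_n,K)$ when $n$ is large, with $c$ depending only on $K$ and $y$, and $\wedge^2A_0^\alpha(\gamma_n)\to0$. Also $\sigma_0^{\phi_0}(\gamma_n,\cdot)=\phi_0(\kappa(\rho_0(\gamma_n)))+O(1)$ tends to infinity on $K$. So all three inequalities hold for large $n$.

If $x$ is conical, take $\gamma_n$ as in the definition, and let $K$ be a compact neighborhood of $\lim\gamma_n^{-1}x$ which misses $y$. For large $n$ we get a conical block with $x\in U$. If $x$ is parabolic, choose $K$ by cocompactness. The inequalities hold for all $q$ outside a finite set $F$, and again $x\in U$. Take a finite subcover which includes a parabolic block.
\end{proof}

Every conical point lies in some $g_aK_a$. Fix a finite symmetric generating set $S$ containing $1$. Put $\mathcal A^+=\mathcal A\sqcup S$, with $g_s=s$ and $K_s=\bd$ for $s\in S$. By Lemma \ref{tame bound} and Cauchy's estimates, after shrinking $\Omega$,
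\begin{equation}\label{close}
\|A_z^\alpha(g_a)-A_0^\alpha(g_a)\|\le C|z|\qquad(a\in\mathcal A^+,\ z\in\Omega).
\end{equation}

\begin{proposition}\label{limit maps}
After shrinking $\Omega$, the maps $\xi_u^\alpha$ extend to $\rho_z^\alpha$-equivariant maps $\xi_z^\alpha:\bd\to\mathbf P(V_\alpha\otimes\mathbb C)$ which are holomorphic in $z$ and jointly continuous on $\overline\Omega\times\bd$. They satisfy $k(A_z^\alpha(g_a),\xi_z^\alpha(x))\le\frac12$ for $a\in\mathcal A$ and $x\in K_a$. The maps $\eta_u^\alpha$ also have jointly continuous holomorphic extensions.
\end{proposition}

\begin{proof}
We omit $\alpha$. Let $B(x)$ be the closed ball of radius $r$ about $\xi_0(x)$. By Lemma \ref{branches} and (\ref{close}), we can choose $r<\frac14$, and then $\Omega$, so that
$$k(A_z(g_a),\cdot)\le\tfrac12\ \text{ on }B(x),\qquad d\big(\rho_z(g_a)\xi_0(x),\xi_0(g_ax)\big)\le r/2$$
for all $a\in\mathcal A$, $x\in K_a$ and $z\in\Omega$. By (\ref{contract}), $\rho_z(g_a)$ is a $\frac12$-Lipschitz map from $B(x)$ into $B(g_ax)$.

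Let $x=x_0$ be conical. Choose inductively $a_n\in\mathcal A$ and $x_n\in K_{a_n}$ with $x_{n-1}=g_{a_n}x_n$, and put $\gamma_n=g_{a_1}\cdots g_{a_n}$. The sets $\rho_z(\gamma_n)B(x_n)$ are nested and have diameter at most $2^{1-n}r$. So $\rho_z(\gamma_n)\xi_0(x_n)$ converges uniformly to a holomorphic function $\zeta_x:\Omega\to B(x)$, and $\zeta_x(0)=\xi_0(x)$.

We claim that $\zeta_x(u)=\xi_u(x)$ for real $u$. The $\gamma_n$ leave every finite set, since $\rho_0(\gamma_n)$ is $2^{-n}$-Lipschitz on a ball. Pass to a subsequence with $\gamma_n\to(x',y)$ and $x_n\to x_\infty$. Choose a real line $L$ in the interior of $B(x_\infty)$ which lies in neither $\ker\eta_0(y)$ nor $\ker\eta_u(y)$. Then $L\in B(x_n)$ for large $n$, so (D) gives $\zeta_x(0)=\xi_0(x')$ and $\zeta_x(u)=\xi_u(x')$. The first equality forces $x'=x$, which proves the claim.

Now let $x$ be arbitrary, and let conical points $y_n$ converge to $x$. For large $n$ the functions $\zeta_{y_n}$ take values in a bounded part of one affine chart, and they converge to $\xi_u(x)$ at each real $u$. By Montel's theorem and the identity theorem, they converge locally uniformly to a holomorphic extension $\xi_z(x)\in B(x)$. The same argument for arbitrary $y_n\to x$ gives joint continuity, on $\overline\Omega\times\bd$ once $\Omega$ is shrunk. Equivariance follows from the identity theorem.

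The dual representations also satisfy (D) and Lemma \ref{tame bound}, so the proof applies to $\eta$.
\end{proof}

Let $Q$ be the complex quadratic form extending $\|\cdot\|^2$. The pairs $(A_0^\alpha(g_a),\xi_0^\alpha(x))$, with $a\in\mathcal A^+$ and $x\in K_a$, lie in a compact set of real pairs $(A,[v])$ with $Av\ne0$. On a complex neighborhood of this set, $|Q(v)|\ge\frac12\|v\|^2$ and the principal branch of $\frac12\log(Q(Av)/Q(v))$ is bounded and Lipschitz. Shrink $\Omega$ a last time, so that all the pairs $(A_z^\alpha(g_a),\xi_z^\alpha(x))$ lie in this neighborhood. We then extend $\sigma_u^\alpha$ holomorphically to a cocycle by
$$\sigma_z^\alpha(\gamma,x)=\tfrac12\log\frac{Q(\rho_z^\alpha(\gamma)v)}{Q(v)},\qquad v\in\xi_z^\alpha(x),$$
using the branch on $\Omega$ which is real for real $z$.

From now on $\bd$ carries the metric
$$d_\Omega(x,y)=\sup_{z\in\Omega}\max_{\alpha\in\theta}d(\xi_z^\alpha(x),\xi_z^\alpha(y)).$$
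It is continuous, so it induces the topology. Every element of $\Gamma$ is Lipschitz, and for $a\in\mathcal A$ the element $g_a$ is $\frac12$-Lipschitz on $K_a$. Every $\xi_z^\alpha$ is $1$-Lipschitz. Write $\|f\|_{\Lip(K)}$ for the sum of the supremum norm and the Lipschitz constant on $K$; this is a Banach algebra norm. Our choices give
\begin{equation}\label{cocycle bound}
\big\|\sigma_z^\alpha(g_a,\cdot)-\log\|\rho_0^\alpha(g_a)\|\,\big\|_{\Lip(K_a)}\le C\qquad(a\in\mathcal A^+,\ z\in\Omega).
\end{equation}

\begin{lemma}\label{continuity}
The entropy $\delta^\phi(\rho_u)$ is finite near $(0,\phi_0)$ and continuous at $(0,\phi_0)$.
\end{lemma}

\begin{proof}
Lemma \ref{tame bound}, Theorem \ref{known}(1) and (\ref{decomp}) give $\log\|\rho_z^\alpha(\gamma)\|\le C|\gamma|$ on $\Omega$. Applying this to $\gamma$ and $\gamma^{-1}$, we get $|\operatorname{Re}\sigma_z^\alpha(\gamma,x)|\le C(1+|\gamma|)$. The gradient estimate for harmonic functions then gives
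$$|\sigma_u^\alpha(\gamma,x)-\sigma_0^\alpha(\gamma,x)|\le C|u|(1+|\gamma|)$$
for small real $u$.

For fixed $u$, (D) shows that $\max_x\sigma_u^\alpha(\gamma,x)-\log\|\rho_u^\alpha(\gamma)\|$ is bounded in $\gamma$. Using Theorem \ref{known}(1) and (2), we conclude that for any $\epsilon>0$ and all $(u,\phi)$ close enough to $(0,\phi_0)$,
$$|\phi(\kappa(\rho_u(\gamma)))-\phi_0(\kappa(\rho_0(\gamma)))|\le\epsilon\,\phi_0(\kappa(\rho_0(\gamma)))+C_{u,\phi}.$$
The lemma follows.
\end{proof}

\section{The transfer operator}

Let $\mathcal B$ be the Banach space of complex cocycles $\tau$ for which
$$\|\tau\|=\sup_{a\in\mathcal A^+}\frac{\|\tau(g_a,\cdot)\|_{\Lip(K_a)}}{1+|g_a|}<\infty.$$
By (\ref{cocycle bound}), $z\mapsto\sigma_z^\alpha$ is a bounded map from $\Omega$ to $\mathcal B$. Each value $\sigma_z^\alpha(\gamma,x)$ is holomorphic in $z$. Cauchy's estimates therefore bound the Taylor coefficients in $\mathcal B$, and the map is holomorphic. Put $\tau_0=\delta_0\sigma_0^{\phi_0}$.

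\begin{theorem}\label{pressure}
There is a holomorphic function $\Pre$ on a ball $\mathcal U\subset\mathcal B$ about $\tau_0$, real and convex on real cocycles, with the following properties.
\begin{enumerate}
\item If $\tau\in\mathcal U$ is real and admits a conformal measure, then $\Pre(\tau)=0$.
\item $D\Pre(\tau_0)\tau_0<0$.
\item A real $\beta\in\mathcal B$ satisfies $D^2\Pre(\tau_0)(\beta,\beta)=0$ if and only if it is a coboundary. In that case $D\Pre(\tau_0)\beta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the weights.} Choose a Lipschitz partition of unity $\{\vartheta_U\}$ subordinate to the cover in Lemma \ref{branches}. For a conical block $(g_a,K_a)$, put $w_a^0=\vartheta_U\circ g_a$.

For a parabolic block, let $\psi_1$ be the distance to $\bd-K$, and put $\psi=\psi_1/\sum_{q\in P}\psi_1\circ q$ on $K$ and $\psi=0$ elsewhere. On $K$ the denominator is a positive finite sum. So $\psi$ is Lipschitz, and $\sum_{q\in P}\psi(q^{-1}y)=1$ for $y\ne p$. Give the branch $(q,K)$ the weight $w_a^0=(\vartheta_U\circ q)\psi$.

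The $w_a^0$ are non-negative, supported in $K_a$, and uniformly bounded in $\Lip(\bd)$. Since $\vartheta_U$ vanishes on $FK$ for a parabolic block, $\sum_{a\in\mathcal A}w_a^0(g_a^{-1}y)=1$ at every conical point $y$.

For $\epsilon\in[0,1)$, put $w_a=(1-\epsilon)w_a^0$ for $a\in\mathcal A$ and $w_s=\epsilon/\#S$ for $s\in S$. Define
$$\mathcal L_\tau f(x)=\sum_{a\in\mathcal A^+}w_a(x)\,e^{-\tau(g_a,x)}f(g_ax).$$
By (\ref{cocycle bound}), the $a$-th term is an operator on $\Lip(\bd)$ of norm at most
$$C\exp\Big(-\delta_0\phi_0(\kappa(\rho_0(g_a)))+\|\tau-\tau_0\|(1+|g_a|)\Big).$$
By Theorem \ref{known}(2) and (3), these bounds are summable when $\|\tau-\tau_0\|$ is small. So $\tau\mapsto\mathcal L_\tau$ is holomorphic near $\tau_0$. If $\mu$ is $\tau$-conformal, applying (\ref{conformal}) to each term gives
\begin{equation}\label{fixed}
\int\mathcal L_\tau f\,d\mu=\int\sum_aw_a(g_a^{-1}y)f(y)\,d\mu(y)=\int f\,d\mu.
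\end{equation}

\emph{Step 2: quasi-compactness.} Let $\mu$ be $\tau_0$-conformal and write $\mathcal L=\mathcal L_{\tau_0}$. If $\mathcal Lf=\lambda f$ with $f\ne0$, then $|\lambda||f|\le\mathcal L|f|$, so $|\lambda|\le1$ by (\ref{fixed}).

Take $\epsilon=0$ for the moment. Then $\mathcal L^nf=\sum W_{\mathbf a}\,f\circ g_{\mathbf a}$, summed over $\mathbf a\in\mathcal A^n$. Here $W_{\mathbf a}\ge0$, the sum $\sum\|W_{\mathbf a}\|_{\Lip}$ is finite, and $g_{\mathbf a}$ is $2^{-n}$-Lipschitz on $\{W_{\mathbf a}>0\}$. For any $W\ge0$ and any $g$,
$$|W(x)f(gx)-W(y)f(gy)|\le|W(x)-W(y)|\,\|f\|_\infty+\min\{W(x),W(y)\}\,|f(gx)-f(gy)|.$$
Hence
$$\|\mathcal L^nf\|_{\Lip}\le2^{-n}\|\mathcal L^n1\|_\infty\|f\|_{\Lip}+C_n\|f\|_\infty.$$
Hennion's theorem \cite{Hen} says that an inequality $\|\mathcal L^nf\|_{\Lip}\le r_n\|f\|_{\Lip}+C_n\|f\|_\infty$ bounds the essential spectral radius by $\liminf r_n^{1/n}$. So the essential spectral radius is at most half the spectral radius. The spectral radius is therefore the modulus of an eigenvalue, and is at most $1$.

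The essential spectral radius is upper semicontinuous. We now fix $\epsilon>0$ so small that it is still less than $1$, and so that
\begin{equation}\label{eps}
(1-\epsilon)\delta_0>\epsilon\max_{s\in S}\|\tau_0(s,\cdot)\|_\infty.
\end{equation}

\emph{Step 3: the spectral gap.} By (\ref{fixed}), $1$ is in the spectrum of $\mathcal L$, so it is an eigenvalue. Suppose $\mathcal Lf=\lambda f$ with $|\lambda|=1$ and $f\ne0$. Since $\mu$ has full support, (\ref{fixed}) gives $\mathcal L|f|=|f|$. So equality holds in the triangle inequality, and for $s\in S$ the number $f(sx)$ is a non-negative multiple of $\lambda f(x)$.

The zero set of $f$ is then $\Gamma$-invariant, hence empty. Taking $s=1$ gives $\lambda=1$. The function $f/|f|$ is $\Gamma$-invariant, hence constant. As no eigenfunction has a zero, the eigenspace is spanned by one positive function $H$, which we normalize by $\int H\,d\mu=1$. An equation $\mathcal Lf=f+H$ would contradict (\ref{fixed}). So $1$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disk.

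By analytic perturbation theory, for $\tau$ in a ball $\mathcal U$ the operator $\mathcal L_\tau$ has a simple leading eigenvalue $e^{\Pre(\tau)}$, where $\Pre$ is holomorphic and $\Pre(\tau_0)=0$. We may assume that the projection $H_\tau$ of the constant function $1$ to its eigenspace has positive real part. Taking $f=H_\tau$ in (\ref{fixed}) proves (1).

For real $\tau$ and any $x$ we have
\begin{equation}\label{limit formula}
\Pre(\tau)=\lim\tfrac1n\log\mathcal L_\tau^n1(x).
\end{equation}
The right side is convex in $\tau$ by H\"older's inequality.

\emph{Step 4: derivatives.} Put $m=H\mu$ and
$$\pi_a(x)=w_a(x)e^{-\tau_0(g_a,x)}H(g_ax)/H(x),$$
so that $\sum\pi_a=1$. The operator $Nf=\sum\pi_a\,f\circ g_a$ is conjugate to $\mathcal L$, and preserves integrals against $m$.

For real $\beta\in\mathcal B$, the function $F=\sum\pi_a\beta(g_a,\cdot)$ is Lipschitz. Let $\bar F=\int F\,dm$. By the spectral gap there is a real Lipschitz function $b$ with $b-Nb=F-\bar F$. The cocycle $\beta'(\gamma,x)=\beta(\gamma,x)+b(\gamma x)-b(x)$ then satisfies $\sum\pi_a\beta'(g_a,\cdot)\equiv\bar F$.

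The operator $e^{t\bar F}\mathcal L_{\tau_0+t\beta}$ is conjugate to
$$N_tf=\sum\pi_a\,e^{-t(\beta'(g_a,\cdot)-\bar F)}f\circ g_a.$$
We have $N_t1=1+\frac12t^2R+O(t^3)$, where $R=\sum\pi_a(\beta'(g_a,\cdot)-\bar F)^2$. The leading eigenfunctional of $N_t$, normalized to take the value $1$ on $1$, is $m+O(t)$. Applying it to $N_t1$ gives
$$\Pre(\tau_0+t\beta)=-t\bar F+\tfrac12t^2\int R\,dm+O(t^3).$$

By (\ref{conformal}), $\bar F=\int\sum_aw_a(g_a^{-1}y)\,\beta(g_a,g_a^{-1}y)\,dm(y)$. For $\beta=\tau_0$ this is positive, by Lemma \ref{branches} and (\ref{eps}). This proves (2).

If $\int R\,dm=0$, then $\beta'(s,\cdot)\equiv\bar F$ for all $s\in S$. Taking $s=1$ gives $\bar F=0$, so $\beta'=0$ and $\beta$ is a coboundary. Conversely, adding a coboundary does not change the limit (\ref{limit formula}). This proves (3).
\end{proof}

\section{Entropy and Manhattan hypersurfaces}

\begin{theorem}\label{entropy}
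For a tame family, the set of $(u,\phi)\in M\times\mathfrak a_\theta^*$ with $\delta^\phi(\rho_u)<\infty$ is open, and $\delta^\phi(\rho_u)$ is analytic on it.
\end{theorem}

\begin{proof}
Work near a point $(0,\phi_0)$ of this set. By Lemma \ref{continuity}, the entropy is finite nearby and $\delta^\phi(\rho_u)\sigma_u^\phi$ lies in $\mathcal U$. By Theorems \ref{known}(4) and \ref{pressure}(1), $s=\delta^\phi(\rho_u)$ solves
$$\Pre(s\sigma_u^\phi)=0.$$
The left side is analytic in $(s,u,\phi)$. Its $s$-derivative at $(\delta_0,0,\phi_0)$ is non-zero by Theorem \ref{pressure}(2). Since $\delta^\phi(\rho_u)$ is close to $\delta_0$, it is the analytic solution given by the implicit function theorem.
\end{proof}

A constant family is tame, and $\delta^{t\phi}=\delta^\phi/t$ for $t>0$, so $1$ is a regular value of $\phi\mapsto\delta^\phi$. This gives:

\begin{corollary}\label{manhattan}
For every relatively Anosov representation $\rho$, the set $\{\phi\in\mathfrak a_\theta^*:\delta^\phi(\rho)=1\}$ is an analytic hypersurface.
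\end{corollary}

\section{Pressure intersection}

Fix a tame family, and $\phi$ such that $h(u)=\delta^\phi(\rho_u)$ is finite on $M$. By Theorem \ref{known}(2) and \cite{ZZ}, $\phi=\sum_{\alpha\in\theta}\omega_\alpha$ is always such a choice. Write $\ell_u$ and $\sigma_u$ for the $\phi$-length and $\phi$-cocycle of $\rho_u$, and put $\tau_u=h(u)\sigma_u$. As in \cite{BCLS,BCK}, the \emph{pressure intersection} and its renormalization are
$$I(u,u')=\lim_{T\to\infty}\frac1{\#R_T(\rho_u)}\sum_{[\gamma]\in R_T(\rho_u)}\frac{\ell_{u'}(\gamma)}{\ell_u(\gamma)},\qquad J(u,u')=\frac{h(u')}{h(u)}I(u,u').$$

Given a base point $0\in M$, apply Theorem \ref{pressure} with $\phi_0=\phi$. For $u$ near $0$, set
$$E_u=-D\Pre(\tau_u),\qquad\Var_u=D^2\Pre(\tau_u).$$
Then $E_u(\tau_u)>0$, and $\Var_u$ is positive semidefinite on real cocycles.

\begin{proposition}\label{intersection}
The limit $I$ exists, and $I$ and $J$ are analytic on $M\times M$. For $u$ and $u'$ near $0$,
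$$J(u,u')=E_u(\tau_{u'})/E_u(\tau_u).$$
\end{proposition}

\begin{proof}
The family $(\rho_u,\rho_{u'})$ in $\G\times\G$ is tame. Let $\Delta(t)$ be its entropy for the functional $(\phi,t\phi)$, so that $\Delta(0)=h(u)$. By Theorem \ref{entropy}, $\Delta$ is analytic in $(u,u',t)$ near $t=0$. So $I_0=-\Delta'(0)/h(u)$ is analytic on $M\times M$. We show that $I=I_0$.

Let $\epsilon>0$, and let $t>0$ be small. A class in $R_T(\rho_u)$ with $\ell_{u'}\le(I_0-\epsilon)\ell_u$ satisfies $\ell_u+t\ell_{u'}\le(1+t(I_0-\epsilon))T$. By Theorem \ref{known}(5), the exponential growth rate of the number of such classes is at most
$$\Delta(t)\big(1+t(I_0-\epsilon)\big)=h(u)\big(1-t\epsilon+O(t^2)\big)<h(u).$$
Replacing $t$ by $-t$ gives the same conclusion for the classes with $\ell_{u'}\ge(I_0+\epsilon)\ell_u$. Both sets of classes are thus a vanishing proportion of $R_T(\rho_u)$. The ratio $\ell_{u'}/\ell_u$ is bounded, by Theorem \ref{known}(1) and (2). Hence $I=I_0$.

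For $u,u'$ near $0$ and small $t$, the cocycle $\Delta(t)(\sigma_u+t\sigma_{u'})$ lies in $\mathcal U$. It has a conformal measure, by Theorem \ref{known}(4) for the product representation. So $\Pre$ vanishes on it. Differentiating at $t=0$ gives $I(u,u')=E_u(\sigma_{u'})/E_u(\sigma_u)$.
\end{proof}

\section{The pressure form}

Let $u(t)$ be an analytic path near $0$, with $u(0)=u$ and velocity $v$. Dots denote derivatives at $t=0$. Differentiating $\Pre(\tau_{u(t)})=0$ twice gives $E_u(\dot\tau)=0$ and $E_u(\ddot\tau)=\Var_u(\dot\tau,\dot\tau)$. So $J(u,\cdot)$ has a critical point at $u$. Its Hessian there is the \emph{pressure form} $\mathbb P$, and
\begin{equation}\label{form}
\mathbb P(v,v)=\Var_u(\dot\tau,\dot\tau)/E_u(\tau_u)\ge0.
\end{equation}
Let $d_{\mathbb P}$ be the associated path pseudo-metric.

For $x\ne y$, choose non-zero $v_\alpha\in\xi_u^\alpha(x)$ and $f_\alpha\in\eta_u^\alpha(y)$, and put
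$$\mathcal G_u(x,y)=\sum_\alpha\phi_\alpha\log\frac{|f_\alpha(v_\alpha)|}{\|f_\alpha\|\|v_\alpha\|}.$$
If $\gamma_1$ and $\gamma_2$ are loxodromic with four distinct fixed points, then $\gamma_1^n\gamma_2^n$ is loxodromic for large $n$, and
\begin{multline}\label{cross}
\lim_{n\to\infty}\big(\ell_u(\gamma_1^n\gamma_2^n)-\ell_u(\gamma_1^n)-\ell_u(\gamma_2^n)\big)\\
=\mathcal G_u(\gamma_1^+,\gamma_2^-)+\mathcal G_u(\gamma_2^+,\gamma_1^-)-\mathcal G_u(\gamma_1^+,\gamma_1^-)-\mathcal G_u(\gamma_2^+,\gamma_2^-).
\end{multline}
Indeed, $\rho_u^\alpha(\gamma_i^n)$ divided by its leading eigenvalue converges to a rank one projection $\Pi_i$. The only non-zero eigenvalue of $\Pi_1\Pi_2$ is its trace, which gives the right side. The convergence is uniform on a complex neighborhood of $u$, so (\ref{cross}) may be differentiated in $u$.

\begin{lemma}\label{degenerate}
For $v\in T_uM$ the following are equivalent.
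\begin{enumerate}
\item $\mathbb P(v,v)=0$.
\item $\dot\sigma$ is a coboundary.
\item $\dot\ell(\gamma)=0$ for every loxodromic $\gamma$.
\end{enumerate}
When they hold, $\dot{\mathcal G}(x,y)=b(x)+b'(y)$ for some continuous functions $b$ and $b'$.
\end{lemma}

\begin{proof}
Take $u$ as the base point. By (\ref{form}) and Theorem \ref{pressure}(3), condition (1) says that $\dot\tau=\dot h\sigma_u+h\dot\sigma$ is a coboundary.

Assume (1). Then $\dot\tau$ is bounded on $\Gamma\times\bd$. By (\ref{cocycle bound}) and Cauchy's estimates, $\dot\sigma(g_a,\cdot)$ is bounded on $K_a$, uniformly in $a$. On the other hand, $\sigma_u(g_a,\cdot)$ tends to infinity along a parabolic block. So $\dot h=0$, and (2) holds.

Assume (2). Then $E_u(\dot\sigma)=0$. Since $E_u(\dot\tau)=0$, we get $\dot h=0$, and (1) follows. Evaluating at $(\gamma,\gamma^+)$ gives (3).

Assume (3). The function $\dot{\mathcal G}$ is continuous by Proposition \ref{limit maps}. By (\ref{cross}) and the density of pairs of fixed points, $\dot{\mathcal G}(x,y)-\dot{\mathcal G}(x,y')$ is independent of $x\notin\{y,y'\}$. Fix $y'$ and call this difference $b'(y)$. Then $b(x)=\dot{\mathcal G}(x,y)-b'(y)$ is independent of $y\ne x$, and both functions are continuous on $\bd$.

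If $\sigma^*$ is the cocycle of the dual representations, then
$$\mathcal G(\gamma x,\gamma y)=\mathcal G(x,y)-\sigma(\gamma,x)-\sigma^*(\gamma,y).$$
Differentiating shows that the cocycle $\dot\sigma(\gamma,x)+b(\gamma x)-b(x)$ is independent of $x$. It is therefore a homomorphism $\Gamma\to\mathbb R$. It vanishes on loxodromic elements by (3), so it is zero. This proves (2).
\end{proof}

\section{Main Theorem}

For $v\in T_uM$, let $c_v(\gamma)=\dot\rho(\gamma)\rho_u(\gamma)^{-1}$. This is a cocycle with values in the $\Ad\rho_u$-module $\mathfrak g$. For $x\ne y$, with $v_\alpha$ and $f_\alpha$ as in the definition of $\mathcal G_u$, define a linear functional on $\mathfrak g$ by
$$X_{x,y}(Y)=\sum_\alpha\phi_\alpha\frac{f_\alpha(Yv_\alpha)}{f_\alpha(v_\alpha)}.$$
It is equivariant: $X_{\gamma x,\gamma y}\circ\Ad\rho_u(\gamma)=X_{x,y}$. Hence
$$\mathfrak n_u=\bigcap_{x\ne y}\ker X_{x,y}$$
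is a submodule of $\mathfrak g$. It is proper, since $X_{x,y}$ is conjugate to a functional whose restriction to the Cartan subspace is $\phi\ne0$. The formula for the derivative of a simple eigenvalue gives
\begin{equation}\label{variation}
\dot\ell(\gamma)=X_{\gamma^+,\gamma^-}(c_v(\gamma)).
\end{equation}
The right side is unchanged if we add a coboundary to $c_v$.

\begin{theorem}\label{main}
Let $\{\rho_u\}_{u\in M}$ be a tame family with finite $\phi$-entropy. The pressure form is analytic and non-negative. It is preserved by any diffeomorphism of $M$ which acts on conjugacy classes of representations by an automorphism of $(\Gamma,\mathcal P)$. Moreover:
\begin{enumerate}
\item $\mathbb P(v,v)=0$ if and only if $D_v\ell(\gamma)=0$ for every loxodromic $\gamma$.
\item If $\rho_u(\Gamma)$ has reductive Zariski closure and $v\in T_uM$, then $\mathbb P(v,v)=0$ if and only if $c_v$ is cohomologous to a cocycle with values in $\mathfrak n_u$.
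\item If $\G$ is simple and $\rho_u(\Gamma)$ is Zariski dense, then $\mathbb P(v,v)=0$ if and only if $c_v$ is a coboundary.
\item If the map $u\mapsto(\ell_u(\gamma))_\gamma$ has discrete fibers, then $d_{\mathbb P}$ is a metric which induces the topology of $M$.
\end{enumerate}
\end{theorem}

In particular, if $\G$ is simple, a tame family of Zariski dense representations which is immersed in the character variety carries an analytic Riemannian metric.

\begin{proof}
Analyticity and non-negativity follow from Proposition \ref{intersection} and (\ref{form}). Invariance holds because $h$ and $I$ are computed from lengths of conjugacy classes. Part (1) is contained in Lemma \ref{degenerate}. Part (3) follows from (2), since $\mathfrak n_u$ is then a proper ideal.

\emph{Proof of (2).} One direction follows from (1) and (\ref{variation}). For the other, suppose $\mathbb P(v,v)=0$, and write $\rho=\rho_u$ and $c=c_v$. Let $\mathfrak g\rtimes\G$ act on $V\oplus V$ by
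$$(Y,g)(w,\dot w)=(gw,\ g\dot w+Ygw).$$
Let $\widetilde{\mathsf H}$ be the complex Zariski closure of the group $\{(c(\gamma),\rho(\gamma))\}$, and let $\mathsf H$ be that of $\rho(\Gamma)$. The kernel of $\widetilde{\mathsf H}\to\mathsf H$ is the complexification of a submodule $W\subset\mathfrak g$. Modulo $W$, the cocycle $c$ extends to an algebraic cocycle of $\mathsf H$. This is a coboundary, since $\mathsf H$ is reductive. Taking real parts, we see that $c$ is cohomologous to a cocycle $c'$ with values in $W$.

We claim that $X_{x,y}|_W$ is independent of $(x,y)$. Let $\mathcal X\subset V\oplus V$ be the set of pairs $(w(0),\dot w)$, where $x\in\bd$ and $w(t)=(w_\alpha(t))$ is a smooth path with $0\ne w_\alpha(t)\in\xi^\alpha_{u(t)}(x)$. This set is invariant under every $(c(\gamma),\rho(\gamma))$.

Fix $y\ne y'$, and smooth paths of non-zero functionals $f_\alpha(t)\in\eta^\alpha_{u(t)}(y)$ and $f'_\alpha(t)\in\eta^\alpha_{u(t)}(y')$. Consider the rational function
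$$\Psi(w,\dot w)=\sum_\alpha\phi_\alpha\left(\frac{\dot f_\alpha(w_\alpha)+f_\alpha(\dot w_\alpha)}{f_\alpha(w_\alpha)}-\frac{\dot f'_\alpha(w_\alpha)+f'_\alpha(\dot w_\alpha)}{f'_\alpha(w_\alpha)}\right).$$
At a point of $\mathcal X$ over $x\notin\{y,y'\}$, it equals $\dot{\mathcal G}(x,y)-\dot{\mathcal G}(x,y')$ plus a constant. By Lemma \ref{degenerate}, it takes a single value $\Psi_0$ at all such points. The polynomial
$$(\Psi-\Psi_0)\prod_\alpha\big(f_\alpha(w_\alpha)f'_\alpha(w_\alpha)\big)^2$$
therefore vanishes on all of $\mathcal X$, and hence on $\widetilde{\mathsf H}\cdot\mathcal X$. In particular, it vanishes at $(w,\dot w+Yw)$ for $(w,\dot w)\in\mathcal X$ and $Y\in W$. This says that $X_{x,y}(Y)=X_{x,y'}(Y)$. The same argument in the dual representations gives $X_{x,y}(Y)=X_{x',y}(Y)$, and the claim follows.

Call the common restriction $X$. It is $\Gamma$-invariant, so $X\circ c'$ is a homomorphism. By (1) and (\ref{variation}), it vanishes on loxodromic elements, so it is zero. Thus $c'$ takes values in $\ker X=W\cap\mathfrak n_u$.

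\emph{Proof of (4).} Let $B$ be a small closed coordinate ball about a base point $0$, containing no other point with the same length spectrum as $0$. For fixed real $\beta\in\mathcal B$ and a path $u(t)$ in $B$, the Cauchy--Schwarz inequality and (\ref{form}) give
$$\Big|\frac d{dt}E_{u(t)}(\beta)\Big|=|\Var_{u(t)}(\dot\tau,\beta)|\le C\|\beta\|\sqrt{\mathbb P(\dot u,\dot u)}.$$
Suppose the path runs from $0$ to $u\ne0$, and take $\beta=\tau_u-\tau_0$. Since $\|\beta\|$ is bounded for $u\in B$, the length of the path is at least a fixed positive multiple of
$$\Theta(u)=E_0(\beta)-E_u(\beta)=\int_0^1D^2\Pre(\tau_0+s\beta)(\beta,\beta)\,ds.$$

The integrand is continuous and non-negative. If $\Theta(u)=0$, then $\beta$ is a coboundary by Theorem \ref{pressure}(3), and so is bounded. Along a parabolic block, $\sigma_u-\sigma_0$ is bounded by (\ref{cocycle bound}), while $\sigma_0$ is unbounded. This forces $h(u)=h(0)$, and then $\ell_u=\ell_0$, a contradiction.

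So the continuous function $\Theta$ has a positive minimum on $\partial B$. Every path from $0$ which leaves $B$ thus has length bounded below. As $B$ is arbitrarily small and $\mathbb P$ is continuous, (4) follows.
\end{proof}

\section{Kleinian groups}

Now let $\G=\mathsf{SO}_0(n,1)$ and $V=\mathbb R^{n,1}$, with $\ell$ the translation length. The relatively Anosov representations are the discrete, faithful, geometrically finite ones whose maximal parabolic subgroups are the conjugates of members of $\mathcal P$. The entropy is the Hausdorff dimension of the limit set \cite{Su1}. A parabolic element fixing $\infty$ acts on $\mathbb R^{n-1}$ by $x\mapsto Ax+b$ with $A$ orthogonal. Condition (T1) says that the eigenvalues of $A$, that is, the rotation angles, are constant.

\begin{lemma}\label{qc tame}
Every analytic family in $\mathsf{SO}_0(n,1)$ satisfies {\rm(T2)}. It satisfies {\rm(T1)} if $n\le3$, or if its members are quasiconformally conjugate on $\partial\mathbb H^n$.
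\end{lemma}

\begin{proof}
By Bieberbach's theorem, $\rho_u(P)$ acts properly and cocompactly on an affine subspace of a horosphere. So $d(o,\rho_u(q)o)=2\log(1+|q|_P)+O(1)$, where $|q|_P$ is word length in $P$. This gives (T2). If $n\le3$, all parabolic elements are unipotent.

Suppose $n>3$, and a quasiconformal map $f$ fixing $\infty$ conjugates $q:x\mapsto Ax+b$ to $x\mapsto A'x+b'$. Since $f$ is quasisymmetric, there is a homeomorphism $\varsigma$ of $[0,\infty)$ with
$$\frac{|f(q^kx)-f(x)|}{|f(0)-f(x)|}\le\varsigma\left(\frac{|q^kx-x|}{|x|}\right).$$
Taking upper limits as $x\to\infty$ gives $\|A'^k-1\|\le\varsigma(\|A^k-1\|)$ for all $k$. So $A\mapsto A'$ extends to a continuous homomorphism on the closure of $\langle A\rangle$. Each eigenvalue of $A'$ is then the value at $A$ of a character of this compact abelian group. It therefore lies in the countable group generated by the eigenvalues of $A$. As $M$ is connected, the eigenvalues are constant.
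\end{proof}

Let $V_u\subset\mathbb R^{n,1}$ be the span of the limit set of $\rho_u$. It corresponds to the smallest invariant totally geodesic subspace of $\mathbb H^n$.

\begin{theorem}\label{hyperbolic}
Consider an analytic family of geometrically finite representations of $(\Gamma,\mathcal P)$ into $\mathsf{SO}_0(n,1)$ with constant rotation angles, for example a family of quasiconformal deformations.
\begin{enumerate}
\item The Hausdorff dimension of the limit set and the pressure form are analytic.
\item $\mathbb P(v,v)=0$ if and only if the component of $[c_v]$ in $H^1(\Gamma,\mathfrak{so}(V_u))$ vanishes.
\item If distinct parameters give non-conjugate representations and $\dim V_u\ge n$ for all $u$, then $d_{\mathbb P}$ is a metric inducing the topology of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
The family is tame by Lemma \ref{qc tame}, which gives (1).

By (D), $\Gamma$ acts irreducibly on the Lorentzian space $V_u$. It acts orthogonally on the Euclidean space $V_u^\perp$. So the Zariski closure is reductive. If $v_x$ is a null vector representing $\xi_u(x)$, then $X_{x,y}(Y)=\langle Yv_x,v_y\rangle/\langle v_x,v_y\rangle$. Hence $\mathfrak n_u=\{Y:YV_u\subset V_u^\perp\}$, which is an invariant complement to $\mathfrak{so}(V_u)$. Now Theorem \ref{main}(2) gives (2).

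For (3) we recall the argument for marked length rigidity (compare \cite{Kim}). Suppose $\ell_u=\ell_{u'}$. By (\ref{cross}) and the symmetry of $\mathcal G$, we have $\mathcal G_u(x,y)-\mathcal G_{u'}(x,y)=b(x)+b(y)$ for some function $b$. So future-pointing null vectors representing the two limit maps can be scaled to have the same inner products. This yields an isometry $V_u\to V_{u'}$ which intertwines the limit maps, and hence the actions of $\Gamma$.

When $\dim V_u\ge n$, an element of $\mathsf{SO}_0(n,1)$ preserving $V_u$ is determined by its restriction to $V_u$. So $\rho_u$ and $\rho_{u'}$ are conjugate in $\operatorname{Isom}(\mathbb H^n)$. The fibers of the length spectrum thus have at most two points, and Theorem \ref{main}(4) applies.
\end{proof}

For a geometrically finite $\Gamma\subset\mathsf{PSL}(2,\mathbb C)$, let $QD(\Gamma)$ be the space of conjugacy classes of quasiconformal deformations. It is a connected complex manifold, locally parameterized by analytic families, and $v\mapsto[c_v]$ embeds each tangent space in $H^1(\Gamma,\mathfrak{sl}_2\mathbb C)$; see \cite{Kap}. Its modular group is the group of outer automorphisms of $\Gamma$ which preserve it.

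If $\rho(\Gamma)$ preserves a plane, the reflection in that plane commutes with $\rho(\Gamma)$ and acts on cohomology. We call $v$ a \emph{pure bending vector} if this reflection sends $[c_v]$ to $-[c_v]$. On quasifuchsian space these are the pure bending vectors of \cite{BCK}.

\begin{corollary}\label{kleinian}
Let $\Gamma\subset\mathsf{PSL}(2,\mathbb C)$ be non-elementary, torsion-free and geometrically finite, with at least one cusp. The Hausdorff dimension of the limit set and the pressure form are analytic on $QD(\Gamma)$. The form defines a path metric which induces the usual topology and is invariant under the modular group. A non-zero vector at $\rho$ is degenerate if and only if $\rho(\Gamma)$ preserves a plane and the vector is a pure bending vector.
\end{corollary}

\begin{proof}
The form is invariant under conjugation, so it descends from local families to $QD(\Gamma)$. We have $\dim V_u\ge3$, since $\Gamma$ is non-elementary. If $\dim V_u=4$, then $\mathfrak n_u=0$. If $\dim V_u=3$, then $\mathfrak n_u$ is the $(-1)$-eigenspace of the reflection. Apply Theorems \ref{main} and \ref{hyperbolic}.
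\end{proof}

\section{Families which are not tame}

\begin{theorem}\label{examples}
Let $\Gamma$ be free on $a$ and $b$, let $\mathcal P=\{\langle a\rangle,\langle b\rangle\}$, and let $\nu>0$. There is an analytic family $\{\rho_t\}$ of geometrically finite representations of $(\Gamma,\mathcal P)$ into $\mathsf{SO}_0(4,1)$ satisfying {\rm(T2)}, and one into $\mathsf{PU}(2,1)$ satisfying {\rm(T1)}, such that in each case
$$|h(t)-h(0)|\ge|t|^\nu\quad\text{for all small }t.$$
\end{theorem}

\begin{proof}
Fix a large number $L$. The constants below may depend on $L$.

In the \emph{real case}, write $\partial\mathbb H^4-\{\infty\}=\mathbb C\times\mathbb R$, with the Euclidean norm $|x|$. Let $\iota$ be the inversion in the unit sphere, and put
$$p_t(z,s)=(e^{it}z+L,\ s+L).$$

In the \emph{complex case}, write $\partial\mathbb H^2_{\mathbb C}-\{\infty\}=\{(z,w)\in\mathbb C^2:\operatorname{Re}w=|z|^2\}$, with the gauge $|x|=|w|^{1/2}$. Put $\iota(z,w)=(-z/w,1/w)$, and let $p_t$ be the unipotent element whose powers are
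$$p_t^n(z,w)=(z+nt,\ w+2ntz+n^2t^2-inL).$$

In both cases $p_t$ is an isometry, for the Euclidean or the Cygan metric, and $\iota$ has conformal factor $|x|^{-2}$. Set $\rho_t(a)=p_t$ and $\rho_t(b)=\iota p_t\iota$. The image has index two in $\langle p_t,\iota\rangle$. Condition (T2) holds in the real case by Lemma \ref{qc tame}, and (T1) holds in the complex case.

\emph{The limit set.} Let $B=\{|x|\le1\}$. For small $t$ the sets $p_t^nB$ are pairwise disjoint, and the maps $\iota p_t^n$, $n\ne0$, are uniform contractions of $B$ into its interior. By ping-pong, $\langle p_t,\iota\rangle$ is discrete and isomorphic to $\mathbb Z*\mathbb Z/2$. Its limit set consists of the orbit of the bounded parabolic point $\infty$, and the orbits of the conical points
$$x_t(\mathbf n)=\lim_{k\to\infty}\iota p_t^{n_1}\cdots\iota p_t^{n_k}(0),\qquad\mathbf n\in(\mathbb Z-\{0\})^{\mathbb N}.$$
So $\rho_t$ is geometrically finite, with the required parabolic subgroups.

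Write $\mathbf n'$ for the shift of $\mathbf n$, and put
$$f_t(\mathbf n)=2\log|p_t^{n_1}x_t(\mathbf n')|,\qquad\mathcal M_{s,t}g(\mathbf n)=\sum_{n\ne0}e^{-sf_t(n\mathbf n)}g(n\mathbf n).$$
By the chain rule, the $k$-th ergodic sum of $f_t$ is minus the logarithm of the conformal factor of $\gamma=\iota p_t^{n_1}\cdots\iota p_t^{n_k}$ at a point of $B$. The point $\gamma^{-1}o$ stays away from $B$, so this sum equals $d(o,\gamma o)+O(1)$. (In the complex case we take the curvature in $[-4,-1]$.) Every group element is such a word, up to multiplication by $\iota$ on either side. So $h(t)$ is the critical value of $s$ for the convergence of $\sum_k\mathcal M_{s,t}^k1$.

\emph{The main estimate.} Put $m=2$ and $N=2\pi/|t|$ in the real case, and $m=1$ and $N=t^{-2}$ in the complex case. In what follows, upper signs refer to the real case and lower signs to the complex case. We claim that
\begin{equation}\label{gain}
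\pm(f_0-f_t)\ge c\,\mathbf 1_{\{|n_1|\ge N\}}-C|t|.
\end{equation}

In the real case, $|p_t^nx-p_0^nx|\le Cn^2|t|$ on $B$. So $\iota p_t^nx$ and $\iota p_0^nx$ are within $C|t|$ of each other. In the complex case the same conclusion, in the coordinates $(z,w)$, follows from the formulas. In these coordinates the maps $\iota p_0^n$ are uniform contractions of $B$, and the functions $\log|p_0^nx|$ are uniformly Lipschitz. Hence $x_t-x_0=O(|t|)$ uniformly, and it suffices to compare $|p_t^nx|$ with $|p_0^nx|$ at a single point $x\in B$.

In the real case, $|p_t^nx|=|x-y_t|$ with $y_t=p_t^{-n}(0)$. We have $|y_t-y_0|\le Ln^2|t|$ and
$$|y_t|^2=L^2\left(n^2+\frac{\sin^2(nt/2)}{\sin^2(t/2)}\right).$$
This is always at most $|y_0|^2=2L^2n^2$, and it is at most $\frac54L^2n^2$ when $|n|\ge N$. Expanding $|x-y_t|^2$ gives (\ref{gain}).

In the complex case, the term $2ntz$ changes the modulus of the second coordinate by a factor $1+O(|t|)$. Since $\operatorname{Re}w\ge0$,
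$$|w+n^2t^2-inL|^2\ge|w-inL|^2+n^4t^4.$$
As $n^4t^4\ge n^2$ when $|n|\ge N$, we again obtain (\ref{gain}).

\emph{Conclusion.} The function $f_0$ is locally H\"older, equals $m\log|n_1|+O(1)$, and is at least $m\log(L|n_1|-1)$. So the pressure of $-sf_0$ is finite for $s>1/m$ and tends to infinity as $s\downarrow1/m$. Its zero is $h_0=h(0)>1/m$, and $h_0\to1/m$ as $L\to\infty$. By the Ruelle--Perron--Frobenius theorem for the full shift on countably many symbols \cite{MU}, there is a function $g$, bounded between positive constants, with $\mathcal M_{h_0,0}g=g$.

Put $\epsilon_t=N^{1-mh_0}$. This is a constant times $|t|^{2h_0-1}$ in the real case, and equals $|t|^{2h_0-2}$ in the complex case. Fix $L$ so large that the exponent is less than $\min\{\nu,1\}$. Then $|t|=o(\epsilon_t)$.

Let $s=h_0\pm c_1\epsilon_t$, with $0<c_1\le1$. The series $\sum|n|^{-ms}\log|n|$ converges uniformly for $s$ near $h_0$, so $\mathcal M_{s,0}g=(1+O(c_1\epsilon_t))g$. Since $\epsilon_t\log N\to0$, the terms with $|n|\ge N$ contribute an amount comparable to $\epsilon_t$, with constants independent of $c_1$. If $c_1$ is small, (\ref{gain}) therefore gives $c_2>0$ such that
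$$\pm(\mathcal M_{s,t}g-g)\ge c_2\epsilon_tg$$
for all small $t\ne0$. So $\sum_k\mathcal M_{s,t}^k1$ diverges in the real case and converges in the complex case. Thus $\pm(h(t)-h_0)\ge c_1\epsilon_t$, which is at least $|t|^\nu$ for small $t$.
\end{proof}

These examples show that neither (T1) nor (T2) can be deleted from Theorem \ref{entropy}. We do not claim that the entropy fails to be analytic on every family which is not tame.

\end{document}
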